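\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\db}{\bar\partial}
\newcommand{\Ssl}{\Sigma_{\mathrm{sl}}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sinl}{sl}
\title[Levi-flat minimal hypersurfaces]{A short proof of Bryant's classification\\ of Levi-flat minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Levi-flat, minimal hypersurface, complex space form, lemniscatic sine}

\begin{document}

\begin{abstract}
Bryant classified the real hypersurfaces of two-dimensional complex space forms that are Levi-flat and minimal. Each one-parameter group of isometries gives essentially one example, and in $\C^2$ there is one further example, which is periodic and has no continuous symmetries.

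This article proves the classification by a short calculation in holomorphic coordinates adapted to the complex leaves. The symmetric examples with curved leaves are given by a single formula, for every curvature and every conjugacy class. The exceptional example is $|\sinl z_1|=|\sinl z_2|$, where $\sinl$ is the lemniscatic sine, and its global properties are read off from this equation.
\end{abstract}

\maketitle

\section{Introduction}

A real hypersurface in a complex surface is \emph{Levi-flat} when it carries a foliation by complex curves, its \emph{complex leaves}. In $\C^2$, a real hyperplane and the Clifford cone $|z_1|=|z_2|$ are Levi-flat and also minimal. The two conditions together are overdetermined, and Bryant \cite{Br} found all of their solutions in every complex space form of dimension two.

His proof, the only one known to me, prolongs the structure equations on a frame bundle until they close. The symmetric solutions are then found one conjugacy class at a time. The exceptional solution is reached by a long integration followed by a holonomy computation. The proof below needs none of these steps, and all of its computations can be checked by hand.

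To state the result, let $\PP^2_R\subset\PP^2$ be the space form of holomorphic sectional curvature $4R$, with affine coordinates $z_j=Z_j/Z_0$. Let $\g_R\subset\mathfrak{sl}(3,\C)$ be the Lie algebra of its holomorphic isometries (see \S1). Call $X\in\g_R$ \emph{cyclic} if the cubic $\Delta_X=\det(Z,XZ,X^2Z)$ is not identically zero, and in that case put
\[
U_X=\{[Z]\in\PP^2_R:\Delta_X\ne0\},\qquad
\vartheta_X=\frac{\det(Z,XZ,dZ)}{\det(Z,XZ,X^2Z)} .
\]

\begin{theorem}
A smooth, connected, Levi-flat, minimal hypersurface $\Sigma\subset\PP^2_R$ is of exactly one of the following types.
\begin{enumerate}
\item[1.] Its complex leaves are totally geodesic, and it is congruent to a subset of one of
\begin{align*}
C&:\ \im(z_1\bar z_2)=0 &&(\text{any }R),\\
S&:\ \im\bigl((1+\sqrt{-R}\,z_1)\bar z_2\bigr)=0 &&(R\le0),\\
H&:\ \im z_2=0 &&(R<0).
\end{align*}
\item[2.] For a cyclic $X\in\g_R$, unique up to a real factor, each component of $\Sigma\cap U_X$ is open in a leaf of the foliation $\im\vartheta_X=0$ of $U_X$. The leaves of this foliation are mutually congruent.
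\item[3.] $R=0$ and, after a holomorphic isometry and a homothety, $\Sigma$ lies in
\[
\Ssl=\{z\in\C^2:\ |\sinl z_1|=|\sinl z_2|\}.
\]
\end{enumerate}
Conversely, all these examples are Levi-flat and minimal at their smooth points. Moreover:
\begin{enumerate}
\item[(a)] Each example of type 1 or 2 has a one-parameter group of isometries that preserves every complex leaf. Each one-parameter group of holomorphic isometries arises in this way from exactly one example, up to congruence.
\item[(b)] No nonzero element of $\g_0$ is tangent to an open piece of $\Ssl$. However, $\Ssl$ is invariant under a lattice $\Lambda$ of type $F_4$. The quotient is the union of the compact curves $\sinl z_1=e^{it}\sinl z_2$, $t\in\R$. For $e^{4it}\ne1$ these are smooth of genus $3$, and their moduli vary with $t$.
\end{enumerate}
\end{theorem}

The idea is to write $\Sigma$ as $\im t=0$ with $t$ holomorphic. Unless the leaves are lines, they have a natural parameter $\sigma$, in which minimality says that one explicit function is real. Differentiating this condition along the leaves and then across them gives a product that vanishes, and its factors separate type 2 from type 3 (\S2). In type 2, the leaves solve a linear equation with constant coefficients (\S3.2). In type 3, it is enough to recognize one leaf, because a minimal hypersurface is determined by its Cauchy data (\S3.3).

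The theorem and the division into three types are Bryant's, and the conditions (10) and (11) below are counterparts of those in \cite[\S2.2.2]{Br}. Equations (5) are the classical Pl\"ucker formulae for a plane curve, in Toda form \cite{Do}. The normalization (3) is familiar from the description of the Boussinesq equation as a flow of curves \cite{CIM}, and the polarization arguments are of the kind used by Calabi \cite{Cal}. Minimal zero sets of pluriharmonic functions on $\C^n$ are studied in \cite{ST,HT}, where the flat case of (2) and several flat examples of type 2 appear. Finally, $\Ssl$ is similar to a minimal hypersurface of $\R^4$ found by Tkachev \cite{Tk}; see Remark~2. No result of these papers is used in the proof.

\section{Two-Dimensional Complex Space Forms}

\subsection{The group}
As in \cite{Br}, all curvatures are treated together. On columns $Z\in\C^3$ and on rows $\xi$, use the Hermitian forms
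\[
\la Z,Z\ra=|Z_0|^2+R|Z_1|^2+R|Z_2|^2,\qquad
\la\xi,\xi\ra=R|\xi_0|^2+|\xi_1|^2+|\xi_2|^2,
\]
linear in the first argument. Then $\PP^2_R=\{[Z]:\la Z,Z\ra>0\}$, and $\g_R$ consists of the traceless $X$ for which both $Z\mapsto XZ$ and $\xi\mapsto\xi X$ are skew-adjoint. The spectrum of such an $X$ is symmetric about the imaginary axis, so $\tr X^2$ is real. The connected group $G_R$ with Lie algebra $\g_R$ is transitive on $\PP^2_R$ and induces all of its holomorphic isometries. Congruence and symmetry always refer to $G_R$.

\subsection{The metric}
The cross product of two columns is the row defined by $(Z\times W)V=\det(Z,W,V)$, and that of two rows is a column. Lagrange's identity gives
\begin{equation}
\begin{aligned}
\la Z,Z\ra\la W,W\ra-|\la Z,W\ra|^2&=R\,\la Z\times W,Z\times W\ra,\\
\la\xi,\xi\ra\la\eta,\eta\ra-|\la\xi,\eta\ra|^2&=\la\xi\times\eta,\xi\times\eta\ra .
\end{aligned}
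\end{equation}
The K\"ahler metric is $ds^2=\la Z\times dZ,Z\times dZ\ra/\la Z,Z\ra^2$.

For a row $\xi$, let $\xi^\sharp$ be the column with entries $R\bar\xi_0,\bar\xi_1,\bar\xi_2$. Then
\[
\eta\,\xi^\sharp=\la\eta,\xi\ra,\qquad \la\xi^\sharp,Z\ra=R\,\overline{\xi Z}.
\]
Suppose that $\xi\neq0$, $\xi Z=0$ and $[Z]\in\PP^2_R$. Then $\la\xi,\xi\ra>0$, the covector $\xi\,dZ$ has squared length $\la\xi,\xi\ra\la Z,Z\ra$, and $\xi^\sharp$ represents a vector orthogonal to its kernel. By homogeneity it suffices to check this at $[1,0,0]$, where it is clear.

\section{Real Hypersurfaces}

Let $\Sigma$ be as in the theorem. The calculations in this section are local, and neighborhoods are taken small and connected.

\subsection{The two conditions}

\subsubsection{Levi-flatness}
Smooth solutions of an analytic elliptic equation are analytic \cite{Mo}, so the minimal hypersurface $\Sigma$ is real analytic. An analytic first integral of its foliation is a CR function, and therefore extends holomorphically. Thus, locally, $\Sigma=\{\im t=0\}$ for a holomorphic submersion $t$, as \'E.~Cartan observed \cite{Car}.

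\subsubsection{Minimality}
Let $N$ be the $(1,0)$ vector field that is orthogonal to the level curves of $t$ and satisfies $Nt=1$. The function $h=\im t$ is harmonic, so the mean curvature $\operatorname{div}(\nabla h/|\nabla h|)$ is minus the normal derivative of $\log|\nabla h|$. The normal direction is $i(N-\bar N)$. Hence
\begin{equation}
\Sigma\text{ is minimal}\iff N\log|dt|^2\text{ is real on }\Sigma .
\end{equation}

\subsection{Differential consequences}
Choose holomorphic coordinates $(\zeta,t)$ and a holomorphic lift $Z(\zeta,t)$ to $\C^3$.

\subsubsection{First case: the leaves are lines}
Suppose that $\det(Z,Z_\zeta,Z_{\zeta\zeta})$ vanishes on $\Sigma$. Then it vanishes identically, and the level curves of $t$ are lines $\ell(t)Z=0$. Rescale $\ell$ so that $\la\ell,\ell\ra=1$ and $\la\dot\ell,\ell\ra=0$ for real $t$. With $\mu=\dot\ell Z$, one has $\mu\,dt=-\ell\,dZ$. By \S1.2,
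\[
|dt|^2=\la\ell,\ell\ra\la Z,Z\ra/|\mu|^2,
\]
and along $\Sigma$ the field $N$ is represented by $-\mu\ell^\sharp$. This vector annihilates $\la\ell,\ell\ra$ and $\la Z,Z\ra$, and it sends $\mu$ to $\ddot\ell Z$. So (2) says that $\ddot\ell Z/\dot\ell Z$ is real on $\Sigma$.

This ratio is holomorphic on each leaf, so it is a real function of $t$ alone. A real change of the parameter $t$ makes it zero. Then $\ddot\ell=\nu\ell$, where $\nu=\la\ddot\ell,\ell\ra=-\la\dot\ell,\dot\ell\ra$ is real. It is constant because $\la\ddot\ell,\dot\ell\ra=0$. Thus $\ell(t)$ is a real linear combination of its initial value $\ell_0$ and its initial velocity $\ell_1$. This case is finished in \S3.1.

\subsubsection{Adapted coordinates}
Otherwise, work near a point of $\Sigma$ at which $\det(Z,Z_\zeta,Z_{\zeta\zeta})\neq0$. The quadratic differential
\[
\frac{\det(Z,Z_\zeta,Z_{\zeta\zeta})}{\det(Z,Z_\zeta,Z_t)}\,d\zeta^2
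\]
on the level curves of $t$ depends neither on the lift nor on $\zeta$. Replace $\zeta$ by a coordinate $\sigma$ in which it equals $d\sigma^2$, and rescale $Z$ so that
\begin{equation}
\det(Z,Z',Z'')=\det(Z,Z',Z_t)=1 .
\end{equation}
Here a prime or $\partial$ means $\partial/\partial\sigma$, and $\db=\partial/\partial\bar\sigma$. By (3), there are holomorphic functions $u,w,b,c$ with
\begin{equation}
Z'''=-uZ'-wZ,\qquad Z_t=Z''+bZ'+cZ,\qquad c=\tfrac23u-b' .
\end{equation}
For the last equation, note that the coefficients of $Z$ in $Z_t$, of $Z'$ in $Z_t'$ and of $Z''$ in $Z_t''$ are $c$, $c+b'-u$ and $c+2b'-u$. Their sum is $\partial_t\det(Z,Z',Z'')=0$.

Put $\xi=Z\times Z'$. Then $\xi'=Z\times Z''$ and $\xi\times\xi'=Z$, and the basis dual to $(Z,Z',Z'')$ is $(\xi''+u\xi,-\xi',\xi)$. Define
\[
f=\la\xi,\xi\ra=e^\varphi,\qquad g=\la Z,Z\ra=e^\psi,\qquad P=\varphi',\qquad Q=\psi',
\]
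and set $E=g/f^2>0$ and $F=Rf/g^2$. The identities (1) and the definitions give
\begin{equation}
\db P=E,\qquad \db Q=F,\qquad E'=E(Q-2P),\qquad F'=F(P-2Q).
\end{equation}
The dual basis gives $\xi^\sharp=(f''+uf)Z-f'Z'+fZ''$. Since $\la\xi^\sharp,Z\ra=0$, pairing with $Z$ and dividing by $fg$ yields
\begin{equation}
u+P'+Q'+P^2-PQ+Q^2=0 .
\end{equation}

Since $Z\times dZ=\xi\,(d\sigma+b\,dt)+\xi'\,dt$, completing the square gives
\[
ds^2=\frac f{g^2}\,\bigl|d\sigma+(b+P)\,dt\bigr|^2+\frac{|dt|^2}{fg}.
\]
So the covector $dt$ has squared length $fg$, and $N=\partial_t-(b+P)\partial$. Introduce
\[
k=P'+b',\qquad v=P^2+\tfrac13u .
\]
By (4), $g_t=g''+bg'+cg$, so $N\psi=Q'+Q^2-PQ+c$. By (6) this equals $-k-v$. The K\"ahler condition $(f/g^2)_t=\bigl((b+P)f/g^2\bigr)'$ says that $N(\varphi-2\psi)=k$. Therefore
\begin{equation}
N\varphi=-k-2v,\qquad N\psi=-k-v,
\end{equation}
and, by (2), \emph{$\Sigma$ is minimal if and only if $2k+3v$ is real on $\Sigma$.}

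\subsubsection{Differentiating along the leaves}
From now on all functions are restricted to $\Sigma$. By (5),
\begin{equation}
\db k=E(Q-2P),\qquad \db v=2EP .
\end{equation}
Hence $\db(2k+3v)=2E(P+Q)$, and (6) gives
\[
\partial\db(2k+3v)=2E\bigl(P'+Q'+(Q-2P)(P+Q)\bigr)=-6Ev .
\]
The left side is real. Thus \emph{$v$ and $k$ are both real}. In particular, conjugating (8) gives $\partial k=E(\bar Q-2\bar P)$ and $\partial v=2E\bar P$.

\subsubsection{Differentiating across the leaves}
The real vector field $T=N+\bar N$ is tangent to $\Sigma$, and
\[
[T,\partial]=k\,\partial+E\,\db,\qquad [T,\db]=k\,\db+E\,\partial .
\]
By (7), $T\varphi=-2k-4v$ and $T\psi=-2k-2v$, so $TE=(2k+6v)E$. Applying the first commutator to $\varphi$ and to $\psi$ gives
\begin{equation}
TP=kP-E(3\bar P+2\bar Q),\qquad TQ=kQ-E\bar Q .
\end{equation}
Applying the second commutator to $v$ gives
\[
\db(Tv)=T(2EP)-2kEP-2E^2\bar P=(2k+6v)\,\db v-4E^2(2\bar P+\bar Q).
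\]
Now apply $\partial$ and take imaginary parts. The terms $\partial\db(Tv)$, $(2k+6v)\partial\db v$, $\partial v\,\db v$ and $E^2\partial(2\bar P+\bar Q)=E^2(2E+F)$ are real. What remains is
\[
0=\im\bigl[\,4E^2P(\bar Q-2\bar P)-8E^2(Q-2P)(2\bar P+\bar Q)\bigr]=36E^2\im(P\bar Q).
\]
Thus
\begin{equation}
P\bar Q\ \text{ is real}.
\end{equation}
By (9), $T(P\bar Q)=2kP\bar Q-E(3\bar P\bar Q+2\bar Q^2+PQ)$. The imaginary part of this equation shows that $Q(P+Q)$ is real. Multiply $Q(P+Q)$ by $|P|^4=\bar P^2P^2$ and use (10) to get
\begin{equation}
\bigl(Q\bar P\bigr)\cdot\bigl((P+Q)\bar P\bigr)\cdot\im P^2=0 .
\end{equation}

\subsubsection{Second and third cases}
By analyticity, one of $P$, $Q$, $P+Q$, $\im P^2$ vanishes identically. It is not $P$, since $\db P=E>0$. If it were $P+Q$, then (5) would give $F=-E\ne0$, then $Q-2P=P-2Q$, and so $P=0$ after all. Finally, $Q=0$ forces $F=0$, that is, $R=0$. Two cases remain:
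\begin{itemize}
\item $P^2$ is real. This leads to type 2.
\item $R=0$, $Q=0$, and $P^2$ is not everywhere real. This leads to type 3.
\end{itemize}

\section{The Solutions}

\subsection{Solutions of type 1}
In the case of \S2.2.1, an open piece of $\Sigma$ lies in
\begin{equation}
\im\bigl(\ell_1Z\cdot\overline{\ell_0Z}\bigr)=0,\qquad\text{where}\quad
\la\ell_0,\ell_0\ra=1,\quad \la\ell_1,\ell_0\ra=0,\quad \ell_1\ne0 .
\end{equation}
By analyticity, so does all of $\Sigma$. Conversely, given such a pair, the solution of $\ddot\ell=-\la\ell_1,\ell_1\ra\ell$ with initial data $\ell_0,\ell_1$ is normalized as in \S2.2.1, and its lines sweep out (12). So (12) is Levi-flat and minimal away from its \emph{vertex}, the point common to these lines.

Up to congruence, (12) depends only on the sign of $\la\ell_1,\ell_1\ra$. This follows from Witt's theorem when $R\ne0$ and by inspection when $R=0$. One may therefore take $\ell_0Z=Z_2$ and
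\[
\ell_1Z=Z_1,\qquad Z_0+\sqrt{-R}\,Z_1,\qquad\text{or}\qquad Z_0,
\]
according as the sign is positive, zero (so $R\le0$), or negative (so $R<0$). These give $C$, $S$ and $H$. The vertex lies in $\PP^2_R$, on its boundary, or outside its closure, respectively, so the three are not congruent.

Each has a one-parameter group preserving its complex leaves. For $C$ it is $z\mapsto e^{ir}z$. For $H$, and for $S$ when $R=0$, it is $(z_1,z_2)\mapsto(e^{ir}z_1,z_2)$. For $S$ when $R<0$ it is generated by $Z\mapsto i\la Z,V\ra V$, where $[V]$ is the vertex.

Now let $X\in\g_R$ be nonzero and not cyclic. Then $X-\lambda I$ has rank one for some $\lambda$. If $V$ spans its image, the vector field $X$ is tangent to the lines through $[V]$. So the examples whose complex leaves are tangent to $X$ are exactly those of type 1 with vertex $[V]$. One exists, since $\ell_0$ and $\ell_1$ can be chosen among the rows that annihilate $V$. Its congruence class is fixed by the position of $[V]$. This proves (a) for such $X$.

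\subsection{Solutions of type 2}

\subsubsection{Existence}
Let $X\in\g_R$ be cyclic. Write $X^3+uX+wI=0$, where $u=-\frac12\tr X^2$ is real, and put $Y=X^2+\frac23uI$. Then $Y$ is traceless and self-adjoint for both forms, so $iY\in\g_R$. Represent any point of $U_X$ by $Z_*$ with $\Delta_X(Z_*)=1$, and set
\[
Z(\sigma,t)=e^{\sigma X+tY}Z_* .
\]
Then (3) and (4) hold with $b=0$, and $\vartheta_X=dt$. So $\im\vartheta_X=0$ is a foliation by Levi-flat hypersurfaces. Since $X\in\g_R$, the function $f$ is independent of $\re\sigma$. Thus $P^2$ and $P'$ are real, and so is $2k+3v=2P'+3P^2+u$. The hypersurfaces are therefore minimal. The flow of $X$ preserves each of their complex leaves.

The isometries $e^{irY}$ act by $t\mapsto t+ir$. They preserve the foliation and move transversally to it. The images of any one leaf thus fill an open set, and these open sets partition the connected set $U_X$. Hence all leaves of the foliation are congruent.

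\subsubsection{Every solution with $P^2$ real arises in this way}
Write $\sigma=x+iy$. If $P^2$ is real, then $\varphi_x\varphi_y=0$. By analyticity, $\varphi$ is invariant under the translations $\sigma\mapsto\sigma+\epsilon r$, $r\in\R$, for one choice of $\epsilon\in\{1,i\}$. So is $\psi=2\varphi+\log\partial\db\varphi$. The functions
\[
u=3(v-P^2),\qquad b'=k-P',\qquad w=-(g'''+ug')/g
\]
are holomorphic in $\sigma$. The first two are real, so they depend only on $t$. The third is then invariant under the translations, so it too depends only on $t$.

The first equation of (4) now has constant coefficients on each leaf. Hence $Z'=BZ$ and $\xi'=-\xi B$ for a traceless cyclic matrix $B=B(t)$. Put $X=\epsilon B$. The invariance of $g$ says that $\la XZ,Z\ra+\la Z,XZ\ra=0$ along the leaf. Applying $\partial^i\db^j$ for $0\le i,j\le2$ shows that $X$ is skew-adjoint on the basis $Z,Z',Z''$. The invariance of $f$ gives the same conclusion for rows. Thus $X\in\g_R$.

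By (4), $Z_t=(B^2+bB+c)Z$, and $c$ is independent of $\sigma$. Equating $(Z_t)'$ with $(BZ)_t$ gives $B_t=b'B$. Since $b'$ is real, $X(t)=\rho(t)X_0$ with $\rho$ real and nonzero and $X_0\in\g_R$ fixed. By (3), on $\Sigma$,
\[
\vartheta_{X_0}=\rho^2\epsilon^{-2}\,dt,
\]
which is real. So $\im\bigl(\overline{\Delta_{X_0}}\det(Z,X_0Z,dZ)\bigr)$ vanishes on an open piece of $\Sigma$, and by analyticity on all of it. Thus $\Sigma$ is of type 2.

\subsubsection{Uniqueness for a given group}
Suppose that the complex leaves of $\Sigma$ are tangent to a cyclic $\tilde X\in\g_R$. They are not lines where $\Delta_{\tilde X}\neq0$, and type 3 has no symmetries (\S3.3.2). So $\Sigma$ is of type 2, for some $X$. The cubic $\det(Z,XZ,\tilde XZ)$ vanishes on $\Sigma$, hence identically. The vector field $X$ has only finitely many zeros in $\PP^2$, and off these $\tilde X=\lambda X$ with $\lambda$ holomorphic. By Hartogs' theorem $\lambda$ extends to $\PP^2$, so it is constant.

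If $\lambda$ were not real, both $X$ and $iX$ would lie in $\g_R$. Then $\la\xi X,\eta\ra=0$ for all rows $\xi,\eta$, so $X$ would have rank at most one and would not be cyclic. Hence $\lambda$ is real. This proves the uniqueness of $X$ in the theorem and completes (a).

\begin{remark}
Bryant's lists in \cite[\S3.2.3]{Br} are obtained by putting $X$ in normal form. For $X=i\operatorname{diag}(\lambda_0,\lambda_1,\lambda_2)$ with distinct $\lambda_j$, the hypersurfaces are the level sets of
\[
(\lambda_1-\lambda_2)\arg Z_0+(\lambda_2-\lambda_0)\arg Z_1+(\lambda_0-\lambda_1)\arg Z_2 .
\]
For a screw motion of $\C^2$, they are, up to scale, the level sets of $\arg(z_2e^{-z_1})$. The requirement in (a) that each complex leaf be preserved cannot be dropped, since the cone $|z_1|=|z_2|$ is invariant under every diagonal $X$.
\end{remark}

\subsection{Solutions of type 3}

\subsubsection{Existence}
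The lemniscatic sine $s=\sinl$ is the elliptic function with $\dot s^2=1-s^4$, $s(0)=0$ and $\dot s(0)=1$. Put $\varpi=2\int_0^1(1-x^4)^{-1/2}dx$. The following facts are classical. The period lattice is $\Omega=(1+i)\varpi\mathbb Z[i]$, the zeros and poles are simple, and $s(z+\varpi)=-s(z)$. The map $(s,\dot s)$ identifies $\C/\Omega$, less the two poles, with the curve $y^2=1-x^4$.

Write $s_j=s(z_j)$, $a_j=s_j^2$ and $L_j=\dot s_j/s_j$. Then
\[
L_j^2=a_j^{-1}-a_j,\qquad \dot L_j=-a_j^{-1}-a_j .
\]
Put $t=-i\log(s_1/s_2)$, so that
\[
dt=p_1\,dz_1+p_2\,dz_2,\qquad p=(-iL_1,\ iL_2).
\]
Remove from $\Ssl$ the discrete set where $s_1=s_2\in\{0,\infty\}$ or $p=0$. What remains is the Levi-flat hypersurface $\im t=0$. Since $N=|p|^{-2}\sum\bar p_j\,\partial/\partial z_j$,
\[
|p|^4\,N\log|dt|^2=i\bigl(\dot L_1\bar L_1^2-\dot L_2\bar L_2^2\bigr).
\]
Now $\re(\dot L_j\bar L_j^2)=|a_j|^2-|a_j|^{-2}$, so the right side is real where $|a_1|=|a_2|$. By (2), $\Ssl$ is minimal.

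\subsubsection{Global structure}
Both $s_1/s_2$ and $p$ are invariant under the lattice $\Lambda$ generated by $\Omega\times\Omega$ and $(\varpi,\varpi)$. This is $\varpi$ times the lattice of points of $\mathbb Z^4$ with even coordinate sum, which is of type $F_4$.

Fix a real $t$ with $\sin2t\ne0$, and put $\lambda=e^{2it}$ and $\delta=\lambda^{-1}-\lambda$. On the leaf $s_1=e^{it}s_2$ one has $a_1=\lambda a_2$, so
\begin{equation}
L_1^2-\lambda^{-1}L_2^2=\delta a_2,\qquad L_1^2-\lambda L_2^2=\delta/a_2 .
\end{equation}
Multiplying these shows that $p$ maps the leaf into the affine quartic
\[
K_t:\qquad p_1^4-2\cos 2t\;p_1^2p_2^2+p_2^4=-4\sin^22t .
\]
Conversely, a point of $K_t$ determines $a_2\neq0$ by (13), and then $L_j^2=a_j^{-1}-a_j$ holds with $a_1=\lambda a_2$. So the point determines $(s_1,\dot s_1,s_2,\dot s_2)$ up to a common sign, which is to say that it determines $z$ modulo $\Lambda$. Thus $p$ is a biholomorphism from the leaf in $\C^2/\Lambda$ onto $K_t$.

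The closure of the leaf adds the four points where $s_1=s_2\in\{0,\infty\}$. It is smooth there because the zeros and poles of $s$ are simple. It is therefore isomorphic to the projective closure of $K_t$, a smooth plane quartic, which has genus $3$. The four points of this quartic at infinity are flexes, with cross-ratio $-\tan^2t$. Isomorphisms of smooth plane quartics are projective, and each quartic has finitely many flexes. So the moduli vary with $t$.

The field $V=p_2\,\partial/\partial z_1-p_1\,\partial/\partial z_2$ is tangent to the leaf, and
\[
\det(p,Vp)=i\bigl(\dot L_2L_1^2-\dot L_1L_2^2\bigr)=2i(\lambda-\lambda^{-1})=-4\sin2t .
\]
Hence the leaf is recovered from $K_t$ by the abelian integral
\begin{equation}
dz=c_0\,(p_2,-p_1)\det(p,dp),\qquad c_0\in\R\setminus\{0\}.
\end{equation}

Finally, let an element $X(z)=Mz+e$ of $\g_0$ be tangent to an open piece of $\Ssl$. There the meromorphic function $Xt$ is real, hence constant on the leaves. So $dt\wedge d(Xt)=0$ on that piece, and therefore on $\C^2$. Since $dt$ is $\Lambda$-periodic, the same equation holds for the constant fields $X(z+\omega)-X(z)=M\omega$, $\omega\in\Lambda$. But no nonzero linear function of $p$ is constant on $K_t$. Hence $M=0$, and then $e=0$ for the same reason. This proves (b).

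\subsubsection{Uniqueness}
Suppose that $R=0$ and $Q=0$, and restrict to a leaf on which $P^2$ is not everywhere real. Since $g=|Z_0|^2$, the component $Z_0$ is constant on this leaf, so $w=0$ in (4). After a rotation $z\mapsto e^{i\theta}z$, the constant $\kappa=Z_0^3$ is real. Write $dt=\xi\,dZ=p_1\,dz_1+p_2\,dz_2$. Then $p=Z_0(\xi_1,\xi_2)=\kappa(-z_2',z_1')$, and (3) and (4) give
\[
\det(p,p')=\kappa,\qquad p''=-up,\qquad P=\la p',p\ra/|p|^2,
\]
where $\la\,,\ra$ is now the standard product on $\C^2$. In particular, (14) holds with $c_0=\kappa^{-2}$. The next step is to show that $p$ lies, up to scale, on some $K_t$.

The map $n(p)=\bigl(p_1^2-p_2^2,\ i(p_1^2+p_2^2),\ 2p_1p_2\bigr)$ intertwines $\mathrm{SU}(2)$ with its quotient $\mathrm{SO}(3)$. For the bilinear dot product on $\C^3$, it satisfies
\[
n(p)\cdot\overline{n(q)}=2\la p,q\ra^2,\qquad n(p)\cdot n(q)=-2\det(p,q)^2 .
\]
Consider the holomorphic curves $n=n(p)$ and $m=n(p')+\frac13u\,n(p)$. Then $m\cdot n=-2\kappa^2$, while $m\cdot\bar n=2|p|^4v$ is real. Hence
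\[
m(\sigma)\cdot\overline{n(\tau)}=n(\sigma)\cdot\overline{m(\tau)},
\]
because both sides are holomorphic in $(\sigma,\bar\tau)$ and they agree for $\tau=\sigma$. The vectors $n(\tau)$ span $\C^3$, since $p_1/p_2$ is not constant. Choosing three independent ones shows that $m=An$ for a constant matrix $A$, and the same identity then shows that $A$ is Hermitian. Thus
\[
n\cdot(\re A)\,n=n\cdot An=-2\kappa^2 .
\]

After a change of coordinates in $\mathrm{SU}(2)$, the real symmetric matrix $\re A$ is $\operatorname{diag}(\alpha_1,\alpha_2,\alpha_3)$ with $\alpha_1\ge\alpha_3\ge\alpha_2$. The last equation becomes
\[
(\alpha_1-\alpha_2)(p_1^4+p_2^4)-2(\alpha_1+\alpha_2-2\alpha_3)\,p_1^2p_2^2=-2\kappa^2 .
\]
So $\alpha_1>\alpha_2$, and
\[
p_1^4-2\gamma\,p_1^2p_2^2+p_2^4=-\beta^2\qquad\text{with}\quad -1\le\gamma\le1,\quad \beta>0 .
\]
If $\gamma=\pm1$, then $p_1^2-\gamma p_2^2$ is a nonzero imaginary constant. Together with $\det(p,p')=\kappa$, this gives $p'=\nu(\gamma p_2,p_1)$ for an imaginary constant $\nu$. Then $u=-\gamma\nu^2$ and $P^2=v-\frac13u$ are real, contrary to the choice of leaf. Hence $\gamma=\cos2t_0$ with $0<t_0<\pi/2$.

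Multiply $p$ by a positive constant so that it lies on $K_{t_0}$. This changes neither the form of (14) nor the tangent spaces $\im(p_1dz_1+p_2dz_2)=0$ of $\Sigma$ along the leaf. A real homothety now makes $c_0$ equal to its value for the leaf $t=t_0$ of $\Ssl$. After a translation, the two leaves have an open piece in common, and $\Sigma$ and $\Ssl$ are tangent along it.

Near a point of this piece, write both hypersurfaces as graphs over their common tangent space. They are analytic solutions of the minimal hypersurface equation with the same Cauchy data on an analytic surface. That surface is noncharacteristic because the equation is elliptic. By the uniqueness part of the Cauchy--Kovalevskaya theorem, the two graphs coincide. Since $\Ssl$ is the zero set of the real analytic function $(1+|s_1|^2)^{-1}-(1+|s_2|^2)^{-1}$ on $\C^2$, it contains all of $\Sigma$.

The three types are mutually exclusive, because only type 1 has all of its leaves in lines and only type 3 has no symmetries. The theorem is proved. \qed

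\begin{remark}
Write $z_j=x_j+iy_j$. The identities $s(iy)=is(y)$ and
\[
s(x+y)\,s(x-y)=\frac{s(x)^2-s(y)^2}{1+s(x)^2s(y)^2}
\]
turn the equation of $\Ssl$, after denominators are cleared, into
\[
s(x_1+x_2)\,s(x_1-x_2)=s(y_2+y_1)\,s(y_2-y_1).
\]
Up to a similarity of $\R^4$, this is Tkachev's hypersurface \cite{Tk}. He proves its minimality, determines its isometry group and topology, and shows that every singular point is modelled on the Clifford cone.

The explicit equation also bears on the questions at the end of \cite{Br}. The quotient $\Ssl/\Lambda$ is real algebraic, being the preimage of the unit circle under the rational function $s_1/s_2$ on the abelian surface $\C^2/\Lambda$. Besides the four points common to all of its complex curves, it has eight further singular points. These are the points where $s_1^4=s_2^4=1$.
\end{remark}

\begin{thebibliography}{CIM}

\bibitem[Br]{Br} R.~L. Bryant, \emph{Levi-flat minimal hypersurfaces in two-dimensional complex space forms}, Adv. Stud. Pure Math. \textbf{37}, Math. Soc. Japan, Tokyo, 2002, 1--44; arXiv:math/9909159.

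\bibitem[Cal]{Cal} E.~Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math. \textbf{58} (1953), 1--23.

\bibitem[CIM]{CIM} A.~Calini, T.~Ivey and G.~Mar\'{\i} Beffa, \emph{Integrable flows for starlike curves in centroaffine space}, SIGMA \textbf{9} (2013), 022.

\bibitem[Car]{Car} \'E.~Cartan, \emph{Sur la g\'eom\'etrie pseudo-conforme des hypersurfaces de l'espace de deux variables complexes, I}, Ann. Mat. Pura Appl. \textbf{11} (1932), 17--90.

\bibitem[Do]{Do} A.~Doliwa, \emph{Holomorphic curves and Toda systems}, arXiv:solv-int/9506004.

\bibitem[HT]{HT} J.~Hoppe and V.~G. Tkachev, \emph{New construction techniques for minimal surfaces}, arXiv:1708.05397.

\bibitem[Mo]{Mo} C.~B. Morrey, Jr., \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, I}, Amer. J. Math. \textbf{80} (1958), 198--218.

\bibitem[ST]{ST} V.~V. Sergienko and V.~G. Tkachev, \emph{New examples of higher-dimensional minimal hypersurfaces}, arXiv:1606.08886.

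\bibitem[Tk]{Tk} V.~G. Tkachev, \emph{A periodic minimal hypersurface in Euclidean 4-space with Clifford cone singularities}, arXiv:2610.37453.

\end{thebibliography}

\end{document}
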